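\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fa}{\mathcal{F}^{\rm a}}
\newcommand{\Fw}{\mathcal{F}^{\rm wa}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\BdR}{B_{\rm dR}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Automorphisms of $p$-adic Period Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
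\maketitle

\begin{abstract}
We determine the analytic automorphisms of the period domains of a basic local
Shimura datum $(G,b,\mu)$ with $G$ simple and adjoint. We show that if the
weakly admissible locus is not the whole flag variety, then its automorphism
group is the group of $\Qp$-automorphisms of $J_b$ which preserve $\mu$, a
finite extension of $J_b(\Qp)$. This extends Berkovich's theorem on Drinfeld's
half-space. We prove the same for the admissible locus when $G$ is isotropic.
We also show that, apart from the Drinfeld case, every isomorphism between two
of these domains is induced by an isomorphism of the pairs $(J_b,\mu)$.
\end{abstract}

{\bf 0. Introduction.}
This paper finds the automorphism groups of the $p$-adic analogues of the
Hermitian symmetric domains. A local Shimura datum $(G,b,\mu)$ gives rise to a
flag variety and to two open subspaces of it, the weakly admissible locus of
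Rapoport and Zink~\cite{RZ} and the admissible locus, which is the image of the
period map. The group $J_b(\Qp)$ acts on both. The problem is to decide whether
there are other automorphisms and, more generally, whether the analytic space
determines the group.

Berkovich~\cite{berk} solved this problem for Drinfeld's half-space. His
theorem was extended to products of half-spaces by Alon~\cite{alon}, who also
corrected a point in the proof. R\'emy, Thuillier and Werner~\cite{RTW} obtained
the analogue over a finite field, answering a question of Dat, Orlik and
Rapoport~\cite[p.~338]{DOR}, and suggested that the automorphism groups of other
period domains be determined \cite[Remark 2.3]{RTW}. We know of no earlier
result for any other proper $p$-adic period domain. The proofs for the
half-space recover a building from the analytic functions on the space, and the
domains we treat have no non-constant analytic functions.

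We consider basic data whose group is simple and adjoint. We determine the
automorphism group of the weakly admissible locus for all such data, and of the
admissible locus whenever $G$ is isotropic. The latter case includes all
quasi-split groups. Unless the domain is the whole flag variety, the answer is
$J_b(\Qp)$ extended by the outer automorphisms which preserve $\mu$. In
particular, the admissible locus determines $J_b$ even when it contains every
classical point of the flag variety.

The proof has two parts. First we show that the points outside the domain are
removable singularities for vector fields, so that every isomorphism is
algebraic. The reason is that the domain contains complete rational curves. In
the admissible locus we obtain these from the Lubin--Tate period domain of
height two~\cite{GH}. Next we show that the Lie algebra of $J_b$ is spanned by
the vector fields whose flows preserve the domain. For the admissible locus this
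requires differentiating twice along a Newton stratum.

Complete subvarieties were used to prove finiteness of spaces of sections by
Hartshorne~\cite{hart}, and chains of cycles were used to study automorphisms of
complex flag domains by Huckleberry~\cite{huck}. Our Lemma~\ref{star:lem} is an
argument of this kind. Orlik~\cite{orlik2} showed that the Drinfeld case is
similarly exceptional for fundamental groups of period domains over finite
fields. Lemma~\ref{tan:lem} is an elementary counterpart of Howe's
description~\cite{howe} of the tangent spaces of Newton strata.

One case is left open. When $G$ is anisotropic, we find the automorphisms of the
flag variety which preserve the admissible locus, but we do not prove that every
automorphism of this locus is algebraic.

Throughout, $C=\mathbb{C}_p$ and analytic spaces are adic spaces over $C$. We
write $B^+$ for $\BdR^+(C)$, with uniformizer $t$ and its usual Fr\'echet
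topology, and $B_e$ for $B_{\rm cris}^{\varphi=1}$. Recall that
$\overline{\mathbb{Q}}_p\subset B^+$ and that $C$ has infinite transcendence
degree over $\Qp$. A vector bundle $\V$ on the Fargues--Fontaine curve $X$ is a
free $B_e$-module $\V_e$ together with a $B^+$-lattice $\V^+$ in
$\V_e\otimes\BdR$, and
\[
H^0(\V)=\V_e\cap\V^+,\qquad H^1(\V)=(\V_e\otimes\BdR)/(\V_e+\V^+).
\]
Groups act on their Lie algebras by the adjoint representation, and unmarked
tensor products with a Lie algebra are over $\Qp$.

\medskip
{\bf 1. Period Domains and Their Isomorphisms.}
By a {\em datum} we mean a triple $(G,b,\mu)$, where $G$ is an adjoint
$\Qp$-simple group, $\mu$ is a non-trivial minuscule cocharacter given up to
conjugacy, and $b$ is the basic class in $B(G,\mu)$. (Period domains depend only
on the adjoint group and decompose according to its simple factors.) Put
$J=J_b$. This is an inner form of $G$ and we identify $J_C$ with $G_C$. Write
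$J=\Res_{L/\Qp}J'$ with $J'$ absolutely simple. Then $J_C=\prod J_\tau$, where
$\tau$ runs over the embeddings of $L$ in $C$. Let $S$ be the set of $\tau$ such
that $\mu_\tau$ is non-trivial.

Let $P(\mu)$ be the parabolic subgroup on whose Lie algebra $\mu$ has
non-negative weights and let $\F=\prod_{\tau\in S}\F_\tau$ be the variety of its
conjugates. Let $\jj$ be the Lie algebra of $J$ and put
\[
\jj_S=\bigoplus_{\tau\in S}\jj_\tau=\jj\otimes_L C^S .
\]
Thus $\jj\subset\jj_S$. Since $\mu$ is minuscule, $\jj_S$ is the Lie algebra of
all algebraic vector fields on $\F$ by~\cite{demazure}. We denote the admissible
and weakly admissible loci by $\Fa\subseteq\Fw$ and call both {\em period
domains}. They are open in $\F$ and depend only on $(J,\mu)$. Hence the group
$\Aut(J,\mu)$ of $\Qp$-automorphisms of $J$ preserving the class of $\mu$ acts
on them. It contains $J(\Qp)$ with finite index.

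The datum is of {\em Drinfeld type} if $J'={\rm PGL}_n$, $S$ has one element and
$\F=\PP^{n-1}$. In that case $\Fw$ is Drinfeld's half-space over $L$. We say
that a period domain $U$ satisfies $(*)$ if either $U=\Fw$ and the datum is not
of Drinfeld type, or $U=\Fa$ and $G$ is isotropic.

\begin{thm}
\label{main:thm}
Let $U_1\subseteq\F_1$ and $U_2\subseteq\F_2$ be period domains satisfying $(*)$
and let $\phi:U_1\rightarrow U_2$ be an analytic isomorphism. Then $\phi$
extends to an algebraic isomorphism of $\F_1$ onto $\F_2$. Moreover, if
$U_1\neq\F_1$, then $\phi$ is induced by a unique isomorphism
$J_1\rightarrow J_2$ over $\Qp$ which takes the class of $\mu_1$ to the class of
$\mu_2$.
\end{thm}

\begin{cor}
\label{aut:cor}
Let $(G,b,\mu)$ be any datum.
\begin{enumerate}
\item[a)] If $J$ is isotropic then $\Aut(\Fw)=\Aut(J,\mu)$, and otherwise
$\Fw=\F$.
\item[b)] If $G$ is isotropic and $\Fa\neq\F$, then $\Aut(\Fa)=\Aut(J,\mu)$.
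\end{enumerate}
\end{cor}

Corollary~\ref{aut:cor} follows from Theorem~\ref{main:thm}, from (D) below and,
for data of Drinfeld type, from~\cite{berk,alon}.

{\bf Example 1.}
Let $G={\rm PGSp}_{2g}$ with $g\geq2$. Then $\Fa$ is the period domain of
polarized supersingular $p$-divisible groups and $J$ is an isotropic
quaternionic unitary group. Both $\Fa$ and $\Fw$ have automorphism group
$J(\Qp)$. Interchanging the roles of $G$ and $J$, we see that the supersingular
Newton stratum of the Lagrangian Grassmannian has automorphism group
${\rm PGSp}_{2g}(\Qp)$.

{\bf Example 2.}
Let $G={\rm PGL}_n$ and let $\F$ be the Grassmannian of $d$-planes, where $d$ is
prime to $n$. Then $J(\Qp)=D^\times/\Qp^\times$ for a division algebra $D$, and
$\Fw=\F$. If $2\leq d\leq n-2$, then $\Fa\neq\F$ by \cite[Th.~6.1]{CFS}. Hence
$\Aut(\Fa)$ is the compact group $D^\times/\Qp^\times$, although $\Fa$ contains
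all points defined over finite extensions of $\breve{\mathbb{Q}}_p$. If $d=1$,
then $\Fa=\PP^{n-1}$ by~\cite{GH}. Thus the hypothesis $U_1\neq\F_1$ cannot be
omitted.

We deduce Theorem~\ref{main:thm} from two propositions. Given a period domain
$U$, let $\sss(U)$ be the $\Qp$-span of the vector fields $\xi\in\jj_S$ such that
$\exp(p^n\xi)U=U$ for all large $n$.

\begin{prop}
\label{ext:prop}
If $U$ satisfies $(*)$, then every analytic vector field on $U$ is the
restriction of an element of $\jj_S$.
\end{prop}

\begin{prop}
\label{inf:prop}
If $U$ is any period domain with $U\neq\F$, then $\sss(U)=\jj$.
\end{prop}

{\bf Proof of Theorem~\ref{main:thm}.}
By Proposition~\ref{ext:prop}, $\phi$ induces an isomorphism $\phi_*$ of the Lie
algebras of vector fields on $\F_1$ and $\F_2$. It takes the fields vanishing at
$x\in U_1(C)$ to those vanishing at $\phi(x)$. Since $\F_i$ is the conjugacy
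class of these parabolic subalgebras, $\phi_*$ induces an algebraic isomorphism
$\Phi:\F_1\rightarrow\F_2$ which agrees with $\phi$ on $U_1(C)$ and hence on
$U_1$.

Suppose $U_1\neq\F_1$. Clearly $\phi_*$ takes $\sss(U_1)$ onto $\sss(U_2)$, so by
Proposition~\ref{inf:prop} it restricts to an isomorphism
$f:\jj_1\rightarrow\jj_2$. This is the differential of an isomorphism of the
adjoint groups $J_1$ and $J_2$. The $C$-linear extension of $f$ lifts $\phi_*$,
so it takes the parabolic subalgebra of $x$ to that of $\Phi(x)$. Hence $f$
induces $\Phi$. It takes $\mu_1$ to $\mu_2$ because a minuscule class of an
adjoint group is determined by its class of parabolic subgroups. Finally, any
isomorphism inducing $\phi$ has differential $f$. \hfill $\Box$

Note that the second paragraph does not use $(*)$. Thus for every datum with
$\Fa\neq\F$, the algebraic automorphisms of $\F$ preserving $\Fa$ form the group
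$\Aut(J,\mu)$.

In the remainder of this section we state the known facts that we need. Let $H$
be an adjoint group over $\Qp$ and let $v_0$ be the base point of
$\Gr_H=H(\BdR)/H(B^+)$. Each $v\in\Gr_H$ defines an $H$-bundle $\E_v$ on $X$,
which is trivial exactly when $v\in H(B_e)v_0$. For minuscule $\mu$, the orbit
$\Gr_\mu=H(B^+)\mu(t)^{-1}v_0$ is the flag variety of $\mu$, on which $H(B^+)$
acts through $H(C)$. If $\gamma\in H(\BdR)$, then $\gamma\Gr_\mu$ is the variety
of modifications of $\E_{\gamma v_0}$ of type $\mu$. These constructions make
sense in families. (See \cite[Lecture 19]{SW} and \cite[\S2]{CFS}.)

(A) Every vector bundle on $X$ is a direct sum of stable bundles $\OO(\lambda)$,
$\lambda\in\mathbb{Q}$. We have $H^0(\OO)=\Qp$, $H^0(\OO(\lambda))=0$ exactly
when $\lambda<0$, and $H^1(\OO(\lambda))=0$ when $\lambda\geq0$. The algebra
$\End\OO(\lambda)$ has finite dimension over $\Qp$. If $K/\Qp$ is finite, the
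same holds on $X\otimes K$ with $K$ in place of $\Qp$ \cite{FF}. The set of
isomorphism classes of $H$-bundles does not change when $C$ is replaced by a
larger complete algebraically closed field, and any two semistable modifications
of a given bundle of a given type are isomorphic \cite{fargues},
\cite[\S\S1--2]{CFS}.

(B) In a family of vector bundles, the Harder--Narasimhan polygon is upper
semicontinuous. If it is constant, then the family is constant on a
pro-\'etale cover \cite[Th.~II.2.19]{FS}. In a family of $H$-bundles, the set of
points where the bundle is trivial is open \cite[Th.~III.2.4]{FS}.

(C) For every $H$ and $\mu$, the locus in $\Gr_\mu$ where $\E_v$ is semistable is
open, dense and connected~\cite{GL}. The domain $\Fa$ is by definition the set of
trivial modifications of the $G$-bundle of $b$, and it coincides with this locus
for $H=J$ \cite[\S3]{viehmann}. In particular, $\Fa$ and $\Fw$ are connected.
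Thus if $x=\gamma v_0$ with $\gamma\in J(\BdR)$, then $x\in\Fa$ exactly when the
adjoint bundle
\[
A_x=(\jj\otimes B_e,\ \Lambda_x),\qquad\Lambda_x=\gamma(\jj\otimes B^+),
\]
is semistable. This bundle has degree $0$.

(D) Choose a maximal torus and a Borel subgroup $\mathbf{B}$ of $J_C$ inside a
minimal parabolic $\Qp$-subgroup. Let $\Delta=\bigcup\Delta_\tau$ be the set of
simple roots. The standard maximal parabolic $\Qp$-subgroups $P_i$ correspond to
certain Galois orbits $i\subseteq\Delta$. Let $I$ be the set of these orbits, so
that $I$ is empty exactly when $J$ is anisotropic. Put
$\omega_i=\sum_{\alpha\in i}\omega_\alpha$, where the $\omega_\alpha$ are the
fundamental weights. For each Weyl conjugate $\nu$ of $\mu$, let $X_\nu$ be the
closure of the $\mathbf{B}$-orbit of $P(\nu)$, and let $Y_i$ be the union of the
$X_\nu$ with $\langle\omega_i,\nu\rangle>0$. Then $Y_i$ is stable under $P_i$ and
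\begin{equation}
\label{Z:eq}
\F\setminus\Fw=\bigcup_{i\in I}\ \bigcup_{h\in J(\Qp)}hY_i .
\end{equation}
(See \cite[Th.~9.7.3]{DOR}, \cite[Cor.~2.4]{orlik1} and \cite[\S3]{mieda}.)

It is convenient to restate the inequality in (D). Let $\nu_0$ be the
antidominant conjugate of $\mu$. Then
$-\nu_0=\sum_{\tau\in S}\omega^\vee_{\alpha_\tau}$ for certain
$\alpha_\tau\in\Delta_\tau$. Write $\nu=\nu_0+\sum c_\alpha\alpha^\vee$. Since
$\mu$ is minuscule, $X_\nu$ has codimension $\sum c_\alpha$. Put
\begin{equation}
\label{r:eq}
c_i(\nu)=\sum_{\alpha\in i}c_\alpha,\qquad
r_i=\sum_{\tau\in S}\ \sum_{\alpha\in i\cap\Delta_\tau}
\langle\omega_\alpha,\omega^\vee_{\alpha_\tau}\rangle .
\end{equation}
Then $\langle\omega_i,\nu\rangle=c_i(\nu)-r_i$, and the terms of $r_i$ are
entries of the inverse Cartan matrix. We call $\nu$ {\em unstable} if
$c_i(\nu)>r_i$ for some $i\in I$. Clearly $\nu_0$ is not unstable, and the
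dominant conjugate is unstable when $I$ is not empty.

\medskip
{\bf 2. Removable Singularities of Vector Fields.}
We deduce Proposition~\ref{ext:prop} from the following two lemmas. Put
$m=\dim\F$.

\begin{lem}
\label{star:lem}
Let $U$ be a connected open subspace of $\F$. Suppose there are morphisms
$c_1,\ldots,c_m:\PP^1\rightarrow\F$ with images in $U$ such that $c_i(0)=x_0$ for
all $i$ and the vectors $c_i'(0)$ form a basis of the tangent space at $x_0$.
Then every analytic vector field on $U$ is the restriction of an element of
$\jj_S$.
\end{lem}

{\bf Proof.}
Since $\PP^1$ is quasi-compact, the curves $gc_i$ lie in $U$ for all $g\in J(C)$
near $1$. The tangent bundle $\Theta$ is generated by its sections, so there is
an $a$ such that each $(gc_i)^*\Theta$ is a sum of line bundles of degrees
between $0$ and $a$.

Let $\sigma$ be a non-zero vector field on $U$. Its order of vanishing
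$\ord_x\sigma$ is finite at each $x\in U(C)$ since $U$ is connected. We claim
that this order varies by at most $a$ along any curve $c=gc_i$ in $U$. Let $k$ be
its least value there. The derivatives of $\sigma$ of order $k$ form a non-zero
section of $c^*({\rm Sym}^k\Theta^*\otimes\Theta)$. This section is algebraic by
GAGA, and the bundle is a sum of line bundles of degree at most $a$. If
$\ord_{c(z)}\sigma=k+r$, then the section vanishes at $z$ to order at least $r$,
so $r\leq a$.

Choose analytic germs $g_i(z)$ in $J(C)$ with $g_i(0)=1$ and $g_i(z)x_0=c_i(z)$.
By the inverse function theorem, the points
\[
x=g_1(z_1)\cdots g_m(z_m)x_0
\]
with small $z_i$ fill a neighborhood of $x_0$ in $\F(C)$. Hence $\sigma(x)\neq0$
for one of them. This $x$ is joined to $x_0$ by the chain of curves
$g_1(z_1)\cdots g_{i-1}(z_{i-1})c_i$, $1\leq i\leq m$, so
$\ord_{x_0}\sigma\leq ma$. Therefore the space $W$ of vector fields on $U$ has
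finite dimension.

The action of $\jj_S$ on $W$ by brackets now integrates to the simply connected
group $\tilde J$ with Lie algebra $\jj_S$. Evaluation at $x_0$ is equivariant for
the isotropy algebra of $x_0$, and so also for the isotropy group, which is
connected. Thus
\[
\tilde\sigma(gx_0)=g_*\big((g^{-1}\sigma)(x_0)\big),\qquad g\in\tilde J,
\]
defines an algebraic vector field on $\F$, and $\sigma\mapsto\tilde\sigma$ is
$\jj_S$-linear. The fields $\sigma-\tilde\sigma$ form a $\jj_S$-submodule of $W$
and all of them vanish at $x_0$. Since $\jj_S$ spans the tangent space there,
they vanish to infinite order. Hence $\sigma=\tilde\sigma$ on $U$. \hfill $\Box$

The same argument, with the trivial bundle in place of $\Theta$, shows that every
analytic function on $U$ is constant.

\begin{lem}
\label{sl2:lem}
If $G$ is isotropic, there exist a finite extension $K/\Qp$, a homomorphism
$\iota:\Res_{K/\Qp}{\rm SL}_2\rightarrow G$ and a maximal torus $T$ of $G$ such
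that each geometric factor ${\rm SL}_2$ is mapped onto the rank one subgroup of a
root of $T$.
\end{lem}

{\bf Proof.}
Let $u\neq0$ belong to the root space of the highest relative root. Then
$(\ad u)^3=0$. Complete $u$ to an $\mathfrak{sl}_2$-triple $(u,h,v)$ over $\Qp$.
The irreducible constituents of the adjoint representation under this triple have
dimension at most $3$. Let $T_0$ be a maximal $\Qp$-torus of the centralizer of
the triple, which is reductive. Let $\kk$ be the derived algebra of the Lie
algebra of $Z_G(T_0)$, and let $T$ be a maximal torus of $Z_G(T_0)$. Then $\kk$
contains the triple. An element of $\kk$ commuting with the triple lies in the
Lie algebra of $T_0$, so it is central and therefore zero.

Consider a geometric simple factor of $\kk$ and let $\kk_j$ denote the
eigenspaces of $h$ on it. Since there are no trivial constituents,
$\dim\kk_0=\dim\kk_2$ and the Weyl element of the triple acts on $\kk_0$ by $-1$.
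This element is an automorphism, so $\kk_0$ is abelian and $h$ is regular. All
roots take integer values at most $2$ on $h$, so the factor has type $A_1$ or
$A_2$. In the second case $\dim\kk_0=2$ and $\dim\kk_2=1$, which is impossible.
Hence each factor is the $\mathfrak{sl}_2$ of a root of $T$. Any $\Qp$-simple
factor of $\kk$ contains a non-zero nilpotent element, namely the projection of
$u$, and so is of the form $\mathfrak{sl}_2(K)$. \hfill $\Box$

{\bf Proof of Proposition~\ref{ext:prop}.}
By (C), it suffices to find curves as in Lemma~\ref{star:lem}.

Suppose first that $U=\Fw$. We show that each $Y_i$ has codimension at least $2$.
The Schubert divisors correspond to $\nu=\nu_0+\alpha_\tau^\vee$, and such a
divisor lies in $Y_i$ only if $\alpha_\tau\in i$ and $r_i<1$. By the tables of
root systems, $\langle\omega_{\alpha_\tau},\omega^\vee_{\alpha_\tau}\rangle\geq1$
unless $\alpha_\tau$ is an end node of type $A_{n-1}$. In that case the value is
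$1-1/n$ and any other term of $r_i$ is at least $1/n$. Hence $S=\{\tau\}$ and
$i\cap\Delta_\tau=\{\alpha_\tau\}$. Then $J'$ has a parabolic $L$-subgroup
belonging to an end node, so $J'={\rm PGL}_n$ and the datum is of Drinfeld type,
contrary to hypothesis.

Take rational curves $c_1,\ldots,c_m$ in $\F$ through one point with independent
tangents, for example orbits of the rank one subgroups of suitable roots. We may
suppose that they and the $Y_i$ are defined over a finite extension $K$ of $\Qp$.
By counting dimensions, the elements $g$ such that some $gc_k$ meets some $Y_i$
lie in a proper closed subset of $J_K$. Choose $g\in J(C)$ lying over the generic
point of $J_K$. Then so does $h^{-1}g$ for each $h\in J(\Qp)$, and hence the
curves $gc_k$ lie in $U$ by~(\ref{Z:eq}).

Now suppose that $U=\Fa$ and let $\iota$ and $T$ be as in Lemma~\ref{sl2:lem}.
Since the Galois group permutes the factors of $G_C$ transitively, for each
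$\tau\in S$ there is a geometric factor $\iota_\tau:{\rm SL}_2\rightarrow G_\tau$
of $\iota$. Let $\beta_\tau$ be its root. The Weyl conjugates of $\mu_\tau$ span
the rational cocharacters of $T\cap G_\tau$, so we may take $\mu$ in $T$ with
$\langle\beta_\tau,\mu\rangle=1$ for all $\tau\in S$. Put $\gamma=\mu(t)$ and
consider
\[
c_\tau=\{\gamma\,\iota_\tau(h)\,\gamma^{-1}v_0:\ h\in{\rm SL}_2(B^+)\}
\subseteq\gamma\Gr_\mu\subseteq\Gr_G .
\]
This is a copy of $\PP^1$ which passes through $v_0$ in the direction of the
factor $\F_\tau$.

We have $\gamma\iota_\tau(h)\gamma^{-1}=\iota_\tau(\delta h\delta^{-1})$, where
$\delta={\rm diag}(t,1)$. Thus the $G$-bundles along $c_\tau$ are induced by
$\iota$ from the ${\rm SL}_2$-bundles on $X\otimes K$ given, at one point above
$\infty$, by the lattices which contain $tB^+\oplus B^+$ with colength one.
Translating by a suitable element $h_\tau$ of
${\rm SL}_2(\overline{\mathbb{Q}}_p)$ replaces $tB^+\oplus B^+$ by the preimage
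in $(B^+)^2$ of a line in $C^2$ which is not defined over $K$. The bundle given
by this preimage has no non-zero sections. Hence a bundle containing it with
colength one has no line subbundle of positive degree. Such a bundle has degree
$0$, so it is trivial by (A). This argument also applies over every complete
algebraically closed extension of $C$. Therefore, if
$g_0=\prod\iota_\tau(h_\tau)$, the bundles at all points of the curves
$g_0c_\tau$ are trivial.

The point $g_0\gamma v_0$ lies in $\Gr_{\mu^{-1}}$. By the density in (C), there
is a sequence $g_n\rightarrow1$ in $G(B^+)$ such that the bundle at
$g_ng_0\gamma v_0$ is semistable. By (A), it is isomorphic to the bundle of $b$.
The bundles along $g_ng_0c_\tau$ form a family over
$(\mathbb{N}\cup\{\infty\})\times\PP^1$ which is trivial at all points of
$\{\infty\}\times\PP^1$. By (B) and quasi-compactness, it is trivial at all
points of $\{n\}\times\PP^1$ for large $n$. Fix an $n$ with this property for all
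$\tau\in S$. An isomorphism with the bundle of $b$ identifies
$g_ng_0\gamma\Gr_\mu$ with $\F$ and its trivial locus with $\Fa$.

Thus $\Fa$ contains a point $x_0$ and, for each $\tau\in S$, a smooth rational
curve through $x_0$ in the direction of $\F_\tau$. The translates of these curves
by elements near $1$ of the isotropy group of $x_0$ also lie in $\Fa$. Such
elements are Zariski dense in the isotropy group, which acts irreducibly on the
tangent space of each $\F_\tau$ because $\mu$ is minuscule. Hence the tangents of
the translates span the tangent space at $x_0$, as required. \hfill $\Box$

\medskip
{\bf 3. Infinitesimal Automorphisms.}
In this section we prove Proposition~\ref{inf:prop}. The space $\sss(U)$ contains
$\jj$ and is stable under $J(\Qp)$. Since $J(\Qp)$ is Zariski dense and the
$\jj_\tau$ are pairwise non-isomorphic irreducible representations of $J_C$, the
$\Qp$-span of $J(\Qp)$ in $\End(\jj)$ is $\End_L(\jj)$. Hence
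\begin{equation}
\label{V:eq}
\sss(U)=\jj\otimes_LV
\end{equation}
for some $L$-subspace $V$ of $C^S$ containing $L$, and we must show that $V=L$.

We begin with the admissible locus. Recall that $B_e\cap t^{-k}B^+$ and the
$B^+$-modules of finite length are Banach spaces over $\Qp$.

\begin{lem}
\label{H1:lem}
Let $\V$ be a vector bundle on $X$.
\begin{enumerate}
\item[a)] For each $k\geq0$, the set $(\V_e+\V^+)\cap t^{-k}\V^+$ is closed in
$t^{-k}\V^+$.
\item[b)] If $H^0(\V)=0$ and $B^+w\subseteq\V_e+\V^+$, then $w\in\V^+$.
\end{enumerate}
\end{lem}

{\bf Proof.}
For (a) we may suppose that $\V=\OO(\lambda)$ with $\lambda<0$. Then $\V$ is the
direct image of a line bundle of negative degree on an unramified cover of $X$,
so we may identify $\V_e$ with $B_e^r$ in such a way that
$\V^+\subseteq(B^+)^r$. The sum map
\[
(B_e\cap t^{-k}B^+)^r\oplus\big((B^+)^r/\V^+\big)\longrightarrow
t^{-k}(B^+)^r/\V^+
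\]
is a continuous surjection of Banach spaces since $H^1(\OO)=0$. Hence it is a
quotient map. The preimage of the classes of $\V_e+\V^+$ is the direct sum of the
first summand and the image of $\Qp^r$ in the second, and this is closed.

If (b) fails, there is a bundle $\V'$ containing $\V$ with colength one such that
$H^0(\V')$ maps onto $\V'^+/\V^+\cong C$. But a subbundle of $\V'$ of positive
degree would meet $\V$ in a bundle of non-negative degree, which has non-zero
sections. Hence all slopes of $\V'$ are at most $0$, so $H^0(\V')$ has finite
dimension over $\Qp$, a contradiction. \hfill $\Box$

Put $Z=\F\setminus\Fa$ and suppose $Z$ is not empty. Choose a minimal element
$\Pi$ among the finitely many polygons of the bundles $A_x$ at geometric points
of $Z$, and let $Z_\Pi$ be the set where the polygon is $\Pi$. By (B), $Z_\Pi$ is
open in $Z$. It also has a $C$-point. Indeed, by (A) the $J$-bundle at a
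geometric point of $Z_\Pi$ comes from a bundle $\E$ on $X$. The trivial
modifications of $\E$ of type $\mu^{-1}$ form a non-empty open subspace of a flag
variety over $C$. A $C$-point of this subspace exhibits $\E$ as $\E_x$ with
$x\in\F(C)$.

By a {\em lift} of $\xi\in\jj_S$ we mean any preimage $\tilde\xi$ in
$\jj\otimes B^+$. Two lifts differ by an element of $\Lambda_x$ for every
$x\in\F(C)$.

\begin{lem}
\label{tan:lem}
If $\xi\in\sss(\Fa)$ and $x\in Z_\Pi(C)$, then
$\tilde\xi\in\jj\otimes B_e+\Lambda_x$.
\end{lem}

{\bf Proof.}
By linearity, we may suppose that $\exp(p^n\xi)$ preserves $Z$ for large $n$.
Take $\tilde\xi$ in $\jj\otimes A_{\rm inf}[1/p]$. Then $g_n=\exp(p^n\tilde\xi)$
is defined in $J(B^+)$ for large $n$ and
$p^{-n}(g_n-1)\rightarrow\ad\tilde\xi$. The points $x_n=g_nx$ lie in $Z$ and
converge to $x$, so they lie in $Z_\Pi$ for large $n$.

Thus the $A_{x_n}$ and $A_x$ form a family with constant polygon over the
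profinite set consisting of the large integers and $\infty$. By (B), the family
is constant over a profinite cover $\Sigma$ of this set. Hence there are
isomorphisms $h_\sigma$ from $A_x$ to its fibers which depend continuously on
$\sigma\in\Sigma$. Lift each $n$ to $\Sigma$, choose a cluster point $\sigma$ of
the lifts, and normalize so that $h_\sigma=1$. Passing to a subsequence, we obtain
\[
h_n\in\End(\jj)\otimes(B_e\cap t^{-2}B^+),\qquad
h_n\Lambda_x=g_n\Lambda_x,\qquad h_n\rightarrow1 .
\]

Let $\V$ be the bundle of endomorphisms of $A_x$ and put $k_n=g_n^{-1}h_n$. Then
$h_n\in\V_e$, $k_n\in\V^+$ and $k_n\rightarrow1$. Therefore
\[
p^{-n}(g_n-1)k_n=p^{-n}(h_n-1)-p^{-n}(k_n-1)\in\V_e+\V^+ .
\]
The left side has poles of bounded order and converges to $\ad\tilde\xi$, so
$\ad\tilde\xi\in\V_e+\V^+$ by Lemma~\ref{H1:lem}a. Finally, apply a
$J$-equivariant projection of $\End(\jj)$ onto $\ad\jj$. It takes $\V_e$ to
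$\jj\otimes B_e$ and $\V^+$ to $\Lambda_x$. \hfill $\Box$

The hypothesis of the next lemma cannot be tested at a single point. For example,
at a point of a rational hyperplane in the complement of Drinfeld's half-space,
the inclusion can hold for an irrational $\lambda$ when the point has complex
multiplication.

\begin{lem}
\label{rig:lem}
Let $\lambda\in C^S$ and let $\tilde\lambda$ be a preimage of $\lambda$ in
$L\otimes B^+$. If $\tilde\lambda\jj\subseteq\jj\otimes B_e+\Lambda_x$ for all
$x\in Z_\Pi(C)$, then $\lambda\in L$.
\end{lem}

{\bf Proof.}
Fix $x\in Z_\Pi(C)$ and put $\Lambda=\Lambda_x$ and $\Lambda_0=\jj\otimes B^+$. A
conjugate of $\mu$ over $B^+$ gives a grading with
\[
\Lambda_0=M_{-1}\oplus M_0\oplus M_1,\qquad
\Lambda=tM_{-1}\oplus M_0\oplus t^{-1}M_1 .
\]
Let $\pi:A_x\rightarrow N$ be the last quotient of the Harder--Narasimhan
filtration. Then $N$ is semistable of negative slope, $L$ acts on $N$, and $\pi$
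is $L$-linear. We extend all maps $\BdR$-linearly. A superscript $S$ denotes the
sum of the components of an $L\otimes B^+$-module indexed by $S$.

Let $k$ belong to the stabilizer of $x$ in $J(\BdR)$, and call $k$ {\em good} if
$\E_{kv_0}$ is trivial. In that case $k=hg$ with $h\in J(B_e)$ and $g\in J(B^+)$.
The point $x'=h^{-1}x=gx$ lies in $\F(C)$ and $h$ is an isomorphism of $A_{x'}$
onto $A_x$, so $x'\in Z_\Pi(C)$. Since $h$ commutes with $\tilde\lambda$, the
hypothesis at $x'$ gives $\tilde\lambda h\jj\subseteq\jj\otimes B_e+\Lambda$.
Thus for each $\eta\in h\jj$ there is an element $s_k(\eta)\in N_e$ congruent to
$\pi(\tilde\lambda\eta)$ modulo $N^+$. It is unique since $H^0(N)=0$, so $s_k$ is
$L$-linear. Extend $s_k$ to a $B_e$-linear map $\jj\otimes B_e\rightarrow N_e$.
Since $h\jj$ spans $k\Lambda_0$, we have
\begin{equation}
\label{fk:eq}
f_k(k\Lambda_0)\subseteq N^+,\qquad\mbox{where }f_k=s_k-\pi\tilde\lambda .
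\end{equation}

Put $f=f_1$ and let $\V$ be the bundle of maps from $\jj\otimes\OO$ to $N$. Then
$H^0(\V)=0$ and $\V^+=\Hom(\Lambda_0,N^+)$. We first show that
\begin{equation}
\label{der:eq}
f\circ\ad a\in\V^+\quad\mbox{for all }a\in t^{-1}M_1 .
\end{equation}
The elements $k_n=\exp(p^na)$ fix $x$, and the points $k_nv_0$ converge to $v_0$
in the variety of modifications of $\E_x$ of type $\mu^{-1}$. By (B), $k_n$ is
good for large $n$. Put $\delta_n=s_{k_n}-s_1=f_{k_n}-f$. Since
$t^2\Lambda_0\subseteq t\Lambda\subseteq k_n\Lambda_0$, it follows from
(\ref{fk:eq}) that $\delta_n$ lies in the Banach space $\V_e\cap t^{-2}\V^+$.
Both $f$ and $(f+\delta_n)k_n$ belong to $\V^+$, so
\begin{equation}
\label{delta:eq}
\delta_n\equiv-(f+\delta_n)\circ
\Big(p^n\ad a+\frac{p^{2n}}{2}(\ad a)^2\Big)\pmod{\V^+}.
\end{equation}
By Lemma~\ref{H1:lem}a, the injection of $\V_e\cap t^{-2}\V^+$ into
$t^{-4}\V^+/\V^+$ has closed range, so it is bounded below. Hence
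(\ref{delta:eq}) gives $\|\delta_n\|\leq c|p|^n(1+\|\delta_n\|)$ for some
constant $c$. Thus $\delta_n\rightarrow0$, and by (\ref{delta:eq}) again,
$p^{-n}\delta_n\rightarrow-f\circ\ad a$ modulo $\V^+$. Therefore
$f\circ\ad a\in\V_e+\V^+$ by Lemma~\ref{H1:lem}a. This holds for every $a$ in the
$B^+$-module $t^{-1}M_1$, so (\ref{der:eq}) follows from Lemma~\ref{H1:lem}b.

The brackets $[M_1,\Lambda_0]$ span $M_0^S\oplus M_1$ since the $\jj_\tau$ are
simple. Hence $f$ maps $\Lambda_0+t^{-1}M_0^S+t^{-1}M_1$ into $N^+$. This module
contains both $\Lambda$ and $t^{-1}(\Lambda\cap\Lambda_0)^S$. The first inclusion
shows that $s_1(\Lambda)\subseteq N^+$, so $s_1$ is a morphism of bundles
$A_x\rightarrow N$. The slopes of $\ker\pi$ exceed the slope of $N$, so
$s_1=e\pi$ for some $e\in\End_L(N)$. The second inclusion then shows that
$e-\tilde\lambda$ maps $\pi(\Lambda\cap\Lambda_0)^S$ into $tN^+$. Apply this
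conclusion at $x'$ and transport it by $h$. We find that for each good $k$ there
is an $e_k\in\End_L(N)$ with
\begin{equation}
\label{ek:eq}
(e_k-\tilde\lambda)\,\pi\,k(\Lambda\cap\Lambda_0)^S\subseteq tN^+ .
\end{equation}

Now reduce modulo $t$. The Lie algebra $\bar\Lambda=\Lambda^S/t\Lambda^S$ is
isomorphic to $\jj_S$ and inherits a grading, and the image of
$(\Lambda\cap\Lambda_0)^S$ is $\bar\Lambda_{-1}\oplus\bar\Lambda_0$. For
$k=\exp a$ with $a\in t^{-1}M_1$, (\ref{ek:eq}) becomes
\begin{equation}
\label{poly:eq}
(\bar e_k-\lambda)\,\bar\pi\exp(\ad\bar a)
(\bar\Lambda_{-1}\oplus\bar\Lambda_0)=0 .
\end{equation}
Choose bases over $C$ for the spaces which occur. Since $\End_L(N)$ has finite
dimension over $\Qp$, there is a field $K\subset C$, finitely generated over
$\Qp$, which contains the structure constants of $\bar\Lambda$ and the matrix
entries of $\lambda$, of $\bar\pi$ and of $\bar e$ for all $e\in\End_L(N)$. Choose
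$a$ so that the coordinates of $\bar a\in\bar\Lambda_1$ are algebraically
independent over $K$. After multiplying $a$ by a power of $p$, we may suppose
that $k=\exp a$ is good. Put $e=e_k$. Then (\ref{poly:eq}) is a system of
polynomial equations over $K$ satisfied by a generic point, so it holds with this
$e$ for all $\bar a$.

The spaces $\exp(\ad\bar a)(\bar\Lambda_{-1}\oplus\bar\Lambda_0)$ span
$\bar\Lambda$ and $\pi$ is surjective. Hence $e$ acts as the scalar
$\lambda_\tau$ on the $\tau$-component of $N^+/tN^+$ for each $\tau\in S$. View
$N$ as a bundle of rank $r>0$ on $X\otimes L$. The trace of $e$ is an element
$\ell$ of $H^0(X\otimes L,\OO)=L$ and $\tau(\ell)=r\lambda_\tau$ for all
$\tau\in S$. Therefore $\lambda=\ell/r\in L$. \hfill $\Box$

{\bf Proof of Proposition~\ref{inf:prop}.}
When $U=\Fa$, the result follows from (\ref{V:eq}) and Lemmas~\ref{tan:lem}
and~\ref{rig:lem}.

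Let $U=\Fw$ and now put $Z=\F\setminus\Fw$, so that $I$ is not empty. Applying
(\ref{Z:eq}) to a point above the generic point, we see that every irreducible
subvariety of $\F$ contained in $Z$ lies in a single $hY_i$. Hence the maximal
such subvarieties have the form $hY$, where $h\in J(\Qp)$ and $Y$ is a component
of some $Y_i$. We also have
\begin{equation}
\label{unst:eq}
X_\nu\subseteq Z\quad\mbox{if and only if}\quad\nu\mbox{ is unstable}.
\end{equation}
Indeed, if $X_\nu\subseteq hY_i$, then the cosets $gP_i$ with
$X_\nu\subseteq gY_i$ form a non-empty closed $\mathbf{B}$-stable subset of
$J_C/P_i$. This subset contains the base point, so $X_\nu\subseteq Y_i$.

Let $Y$ be a component of $Y_i$ which is maximal in $Z$. Its stabilizer $Q$ in
$J_C$ is a proper subgroup containing $P_i$. Write $\qq=\bigoplus\qq_\tau$ for
its Lie algebra and let $S(Y)$ be the non-empty set of $\tau\in S$ with
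$\qq_\tau\neq\jj_\tau$. Suppose that $g_n=\exp(p^n\xi)$ preserves $U$ for large
$n$. Then $g_nY$ is maximal in $Z$, so $g_nY=h_nY'$ for some $h_n\in J(\Qp)$ and
some Schubert variety $Y'$. The stabilizers of $Y$ and $Y'$ are conjugate and
both contain $\mathbf{B}$. Hence they are equal and $g_n\in h_nQ$.

Since $P_i$ is a maximal $\Qp$-subgroup, $Q\cap J(\Qp)=P_i(\Qp)$ and
$\qq\cap\jj$ is the Lie algebra of $P_i$. Thus the compact $\Qp$-analytic
manifold $J(\Qp)/P_i(\Qp)$ is embedded in $(J_C/Q)(C)$. The points $g_nQ$ lie on
it and tend to the base point, so $\xi$ is tangent to it there. By linearity,
\begin{equation}
\label{jq:eq}
\sss(U)\subseteq\jj+\qq ,
\end{equation}
where we take images in $\jj_S$.

Grade $\jj$ by the sum of the coefficients of the simple roots in $i$, and let
$\bar\jj$ be the lowest piece, viewed as a quotient of $\jj$ over $L$. A root
occurring in $\bar\jj$ has the same negative coefficient as the lowest root of
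its factor at each element of $i$ in that factor. If $\tau\in S(Y)$, then all
roots of $\qq_\tau$ have a non-negative coefficient at some fixed element of
$i\cap\Delta_\tau$. Hence $\qq_\tau$ maps to zero in $\bar\jj\otimes_{L,\tau}C$.
Let $\lambda\in V$ and apply (\ref{jq:eq}) to $\lambda\eta$, where $\eta\in\jj$
has non-zero image in $\bar\jj$. It follows that there is an $\ell\in L$ with
$\lambda_\tau=\tau(\ell)$ for all $\tau\in S(Y)$.

Suppose $\lambda\notin L$. Fix one such $\ell$, let $S_1$ be the set of
$\tau\in S$ with $\lambda_\tau=\tau(\ell)$ and let $S_2=S\setminus S_1$. Both
sets are non-empty and every $S(Y)$ is contained in one of them. Thus each
maximal subvariety of $Z$ is pulled back from one factor of the corresponding
decomposition of $\F$. Writing $\nu=(\nu^1,\nu^2)$ accordingly, we conclude from
(\ref{unst:eq}) that
\begin{equation}
\label{split:eq}
\mbox{if $(\nu^1,\nu^2)$ is unstable, so is $(\nu^1,\nu_0^2)$ or
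$(\nu_0^1,\nu^2)$.}
\end{equation}
It remains to show that (\ref{split:eq}) is impossible.

Given $\tau\in S$ and $i\in I$, let $\beta_1=\alpha_\tau,\ldots,\beta_l$ be a
shortest path from $\alpha_\tau$ to $i$ in the Dynkin diagram. Applying the
reflections in $\beta_1,\ldots,\beta_l$ successively to $\nu_0$ gives
\[
\nu_{\tau,i}=\nu_0+\beta_1^\vee+\cdots+\beta_l^\vee ,
\]
since each pairing encountered is negative and hence equals $-1$. The distance to
$i$ is constant on each Galois orbit, so the path meets each orbit at most once.
Thus $c_i(\nu_{\tau,i})=1$ and $c_j(\nu_{\tau,i})\leq1$ for all $j\in I$.

Suppose first that $r_j\geq1$ for all $j\in I$. Then no $\nu_{\tau,i}$ is
unstable. Choose an unstable $\nu$ for which $X_\nu$ has least codimension. By
(\ref{split:eq}) and symmetry, we may suppose that $\nu^2=\nu_0^2$. Since
$\nu\neq\nu_0$, there is a simple root $\alpha$ with
$\langle\alpha,\nu\rangle=1$, and $\nu'=\nu-\alpha^\vee$ is not unstable. Hence
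$\alpha$ lies in some $i\in I$ with $c_i(\nu')+1>r_i$. If $\tau\in S_2$, then
$(\nu'^1,\nu_{\tau,i}^2)$ is unstable, contradicting (\ref{split:eq}).

Unless $J'$ is of inner type $A$, the inner sum in (\ref{r:eq}) is at least $1/2$
for each $\tau\in S$. Indeed, outside type $A$ every entry of the inverse Cartan
matrix in a minuscule column is at least $1/2$. In outer type $A_{n-1}$, for the
orbit $\{j,n-j\}$ and the node $k$, the sum is $\min(j,n-j,k,n-k)$ if $2j\neq n$
and half of this if $2j=n$. Since $S$ has at least two elements, the case just
treated applies.

Finally, let $J'$ be of inner type $A_{n-1}$. Then $I=\{d,2d,\ldots,n-d\}$ for
some divisor $d$ of $n$. If $\alpha_\tau$ is the node $k_\tau$, then $r_j=r(j)$,
where
\[
r(y)=\frac1n\sum_{\tau\in S}\min(y,k_\tau)\,\big(n-\max(y,k_\tau)\big)
\]
is concave on $[0,n]$ and $r(0)=0$. Choose $\tau_1\in S_1$ and $\tau_2\in S_2$
and label their nodes so that $k_1\leq k_2$. The two corresponding terms show
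that $r\geq1$ on $[k_1,k_2]$. We may suppose that $r(j)<1$ for some $j\in I$.
After reflecting the diagram if necessary, there is such a $j$ with $j<k_1$, and
we take the largest one. Then
\[
j(2n-k_1-k_2)<n ,
\]
so $2j<n$ and $k_1+k_2>n$. Hence $j'=j+d$ belongs to $I$, and
$r(j')\leq(j'/j)\,r(j)<2$ by concavity. Moreover, $r(j')\geq1$. This is clear if
$j'\leq k_2$, and otherwise $r(j')\geq(k_1+k_2)(n-j')/n>1$. By concavity,
$r\geq1$ on the paths from $k_1$ and $k_2$ to $j'$, so neither $\nu_{\tau_1,j'}$
nor $\nu_{\tau_2,j'}$ is unstable. But
$\nu=(\nu_{\tau_1,j'}^1,\nu_{\tau_2,j'}^2)$ has $c_{j'}(\nu)=2>r(j')$,
contradicting (\ref{split:eq}). Therefore $V=L$. \hfill $\Box$

\end{document}
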